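\documentclass[nofootinbib,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{\textbf{Sin$^{2}\theta_W$ below an MeV and bounds on nonstandard
interactions from $^8$B-calibrated solar neutrino data and white-dwarf
cooling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the determination of the weak-mixing angle at momentum transfers
$Q\lesssim 1$ MeV. The solar estimate of Khan and McKay, $0.224\pm0.016$, has
a purely statistical error, which becomes $0.035$ when detector and flux
uncertainties are included. The best complete result known to us is
Borexino's $0.229\pm0.026$, which assumes a high-metallicity Sun. We replace
that assumption for the $^7$Be flux by a calibration against the $^8$B flux
measured by SNO. We then add the published rate of neutrino cooling of the
white dwarfs in 47 Tucanae, which tests the same couplings at
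$Q\leq0.035$ MeV. The result is $\sin^2\theta_W=0.231\pm0.018$, systematic
errors included, with half the variance of the Borexino value. With arbitrary
nonstandard interactions (NSIs), the cooling rate measures a single sum of
squares of electron vector couplings. It is therefore free of the degeneracy
between NSIs at the source and at the detector, and it bounds all the vector
NSIs at once. Together with the solar data, it narrows the two-parameter
ranges of $\varepsilon_{ee}^{eL}$ and $\varepsilon_{ee}^{eR}$ found by Khan
and McKay by factors of seven and nine.
\end{abstract}

\maketitle

\section{Introduction}

Neutrinos made in stars test the weak neutral current at momentum transfers
that are hard to reach in any other way. Khan and McKay \cite{KM} used the
early Borexino $pp$, $^7$Be and $pep$ rates \cite{BXearly} to obtain
$\sin^2\theta_W=0.224\pm0.016$ and to bound nonstandard interactions (NSIs) at
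the source and the detector. As they state, this error is statistical only.
We show in the Appendix that the complete error is $0.035$. The Borexino
collaboration later fitted its Phase-II spectrum and found \cite{BXnsi}
\begin{equation}
\sin^2\theta_W=0.229\pm0.026\quad(\text{stat}+\text{syst}),
\label{eq:BX}
\end{equation}
assuming the high-metallicity (HZ) solar model. To our knowledge this is
still the best value at $Q\lesssim1$ MeV. Xenon detectors now see $pp$
neutrinos and are sensitive to the angle \cite{Maity,XENON,DeRomeri}, but
their errors are large; the LZ data give $0.31^{+0.12}_{-0.22}$
\cite{Atzori}.\footnote{Data at larger $Q$ are more precise than anything
discussed here. Examples are atomic parity violation at 2.4 MeV \cite{Cs} and
the fit to all neutrino scattering data, $0.232\pm0.006$ \cite{Atzori}.}

One limitation of Eq. (\ref{eq:BX}) is the $^7$Be flux. Its uncertainty is
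6\% within one solar model, and it drops by 9\% in the low-metallicity (LZ)
model. Serenelli, Pe\~na-Garay and Haxton \cite{SPH} found a combination of
the $^7$Be and $^8$B fluxes in which the solar composition cancels. It has
been used to constrain nuclear cross sections \cite{SPH,Takacs}. After setting
up the formalism in Sec. II, we use it in Sec. III in the opposite direction,
to predict the $^7$Be flux. We also show how to insert this prediction into
Borexino's published fit.

The neutrino-electron couplings also govern plasmon decay, which cools young
white dwarfs and has been proposed as an electroweak test \cite{Winget}.
Goldsbury \textit{et al.} \cite{Gold} measured its rate in the globular
cluster 47 Tucanae to about 10\%. They pointed out that this constrains
$\sin^2\theta_W$ jointly with the number of neutrino species, so both the
measurement and that interpretation are theirs. As far as we know, it has not
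been combined with scattering data or applied to NSIs. In Sec. IV we assign it
an error for the emission theory and combine it with the recalibrated solar
fit. This gives our main result, Eq. (\ref{eq:main}).

The two probes depend on different combinations of couplings, and only the
solar one involves neutrino oscillations. We use this to remove the dependence
on source NSIs in Sec. V and to bound the detector NSIs in Sec. VI. We comment
on future prospects in Sec. VII and conclude in Sec. VIII. All our numbers
follow by hand from published results. We have not refitted any event or
photometric data.

\section{Formalism and notation}

\subsection{The effective Lagrangian}

We write $s\equiv\sin^2\theta_W$ and collect the neutrino-electron couplings
into Hermitian flavor matrices,
\begin{eqnarray}
\mathcal{L}^{\ell}&=&-2\sqrt2G_F\sum_{\alpha,\beta}
(\bar\nu_\alpha\gamma^\lambda P_L\nu_\beta)\,
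\bar e\gamma_\lambda\left[(G_L)_{\alpha\beta}P_L
+(G_R)_{\alpha\beta}P_R\right]e, \label{eq:L}\\
(G_L)_{\alpha\beta}&=&(s-\tfrac12)\delta_{\alpha\beta}
+\delta_{\alpha e}\delta_{\beta e}+\varepsilon^{eL}_{\alpha\beta},\qquad
(G_R)_{\alpha\beta}=s\,\delta_{\alpha\beta}+\varepsilon^{eR}_{\alpha\beta}.
\end{eqnarray}
We define $G_{V,A}=G_L\pm G_R$ and
$\varepsilon^{eV}=\varepsilon^{eL}+\varepsilon^{eR}$. Following Ref.
\cite{KM}, we call $\varepsilon^{eL,R}$ the detector NSIs, and we call the
semileptonic charged-current parameters $\varepsilon^{udL}$ the source NSIs.
The standard model (SM) reference value is $s=0.231$, as in Refs.
\cite{KM,BXnsi}.

\subsection{The recoil spectrum at the solar neutrino detector}

For the solar data we need only flavor-diagonal couplings $g_{\alpha L,R}$.
Let $E$ be the neutrino energy, $T$ the recoil energy and $y=T/E$. The
flavor-averaged cross section is $d\sigma/dT=(2G_F^2m_e/\pi)K(y)$, where
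\begin{equation}
K(y)=\sum_\alpha P_{e\alpha}\left[g_{\alpha L}^2+g_{\alpha R}^2(1-y)^2
-g_{\alpha L}g_{\alpha R}\frac{m_ey}{E}\right]. \label{eq:K}
\end{equation}
At the upper edge of the spectrum, $1-y=w\equiv m_e/(2E+m_e)$ and
$m_ey/E=2w$. Each bracket is then a perfect square,
\begin{equation}
K_{\rm edge}=\sum_\alpha P_{e\alpha}\,(g_{\alpha L}-w\,g_{\alpha R})^2.
\label{eq:edge}
\end{equation}
For the 0.862 MeV $^7$Be line, $w=0.2286$, and $P_{ee}=0.53$ with matter
effects included. Between Borexino's analysis threshold of 0.19 MeV and this
edge, $Q=\sqrt{2m_eT}$ runs from 0.44 to 0.82 MeV.

\subsection{NSI effects in plasmon decay}

The SM rate of $\gamma^*\to\nu\bar\nu$ is given in Ref. \cite{BS}. Only its
flavor structure has to be generalized. The plasmon couples to the electron
currents in Eq. (\ref{eq:L}) through two tensors of the medium. The vector one
is the photon polarization tensor, with transverse and longitudinal
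eigenvalues $\Pi_T$ and $\Pi_L$. In an isotropic plasma with four-velocity
$u$, the axial one is proportional to
$i\epsilon^{\mu\nu\rho\sigma}q_\rho u_\sigma$. It has eigenvalues $\pm\Pi_A$
on the two transverse helicities and vanishes on the longitudinal mode. The
amplitudes for decay to $\nu_\alpha\bar\nu_\beta$ are therefore
\begin{equation}
\mathcal{M}_\pm\propto(G_V)_{\alpha\beta}\Pi_T\pm(G_A)_{\alpha\beta}\Pi_A,
\qquad
\mathcal{M}_L\propto(G_V)_{\alpha\beta}\Pi_L .
\end{equation}
The omitted factors do not depend on flavor, since neutrino masses are
negligible. The two helicities are equally populated, so the interference term
cancels in their sum. All neutrinos escape from the star, so we sum over
$\alpha$ and $\beta$. The energy-loss rate is
\begin{equation}
\mathcal{Q}=\Tr(G_V^2)\,\mathcal{Q}_V+\Tr(G_A^2)\,\mathcal{Q}_A ,
\end{equation}
where $\mathcal{Q}_{V,A}$ are the SM functions of temperature and density. In
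white dwarfs $\mathcal{Q}_A/\mathcal{Q}_V$ is of order $10^{-4}$ or less
\cite{BS,Itoh}, and we drop the second term. Neutral-current couplings to
quarks enter through the polarization of the ions, which is suppressed by the
electron-to-nucleon mass ratio.

Any change of $s$ or of the NSIs thus multiplies the plasmon rate by a
\emph{constant}, the same at every point in the star and at every age:
\begin{equation}
A_\nu=\frac{V}{V_0},\qquad
V=\Tr(G_V^2)=(2s+\tfrac12+\varepsilon^{eV}_{ee})^2
+\sum_{\alpha=\mu,\tau}(2s-\tfrac12+\varepsilon^{eV}_{\alpha\alpha})^2
+2\sum_{\alpha<\beta}|\varepsilon^{eV}_{\alpha\beta}|^2 .
\label{eq:sum}
\end{equation}
Such a constant is exactly the parameter fitted in Ref. \cite{Gold}, so no new
stellar models are needed. Without NSIs,
\begin{equation}
V(s)=\tfrac23+12\left(s-\tfrac1{12}\right)^2. \label{eq:Vs}
\end{equation}
The rate used in Ref. \cite{Gold} is that of Itoh \textit{et al.} \cite{Itoh}.
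We normalize to their value $s=0.2319$, at which $V_0=0.9315$ and
$d\ln V/ds=3.83$.

The scale $Q$ is here the invariant mass of the neutrino pair. It cannot
exceed $\sqrt{3/2}\,\omega_p$ \cite{BS}, where the plasma frequency is
\cite{Raffelt}
\begin{equation}
\omega_p=28.7\ {\rm eV}\,
\frac{(Y_e\rho)^{1/2}}{[1+(1.019\times10^{-6}\,Y_e\rho)^{2/3}]^{1/4}}
\end{equation}
with $\rho$ in g cm$^{-3}$. The $0.53M_\odot$ white dwarfs of 47 Tucanae have
$Y_e=1/2$ and $\rho<3\times10^6$. Hence $\omega_p<28.5$ keV and
$Q\leq0.035$ MeV.

\section{The $^7$Be flux and event rate at Borexino}

\subsection{Calibration of the $^7$Be flux}

Table I of Ref. \cite{SPH} gives the relation
\begin{equation}
\phi_{\rm Be}=\phi_{\rm B}^{0.465}\,
S_{11}^{0.209}S_{33}^{-0.240}S_{34}^{0.478}S_{17}^{-0.465}S_{e7}^{0.465}\,
(1\pm0.005). \label{eq:thermo}
\end{equation}
The fluxes $\phi$ and nuclear factors $S$ are in units of their values in the
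SFII-GS98 solar model \cite{SHP}. The last factor contains all the non-nuclear
inputs, with abundance errors that span the HZ-LZ difference.

We insert the SNO flux,
$\Phi_{\rm B}=(5.25\pm0.16^{+0.11}_{-0.13})\times10^6$ cm$^{-2}$s$^{-1}$
\cite{SNO}. It is fixed mainly by neutral-current breakup of the deuteron.
This is an axial transition, in which $s$ enters only at order $E/m_N$, and it
does not involve the electron couplings. With the nuclear inputs of Solar
Fusion III \cite{SF3}, listed in the Appendix, we find
\begin{equation}
\Phi_{\rm Be}=4.92\,(1\pm0.039)\times10^9\ {\rm cm^{-2}s^{-1}}.
\label{eq:flux}
\end{equation}
No Borexino data enter this prediction. It replaces the HZ value
$4.93(1\pm0.06)\times10^9$ cm$^{-2}$s$^{-1}$ used in Ref. \cite{BXnsi}.

\subsection{Changing the flux constraint in the spectral fit}

Let $x$ be one of $s$, $\varepsilon_{ee}^{eL}$ and $\varepsilon_{ee}^{eR}$,
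with SM value $x_0$, and let $f=\ln(\Phi_{\rm Be}/\Phi_{\rm Be}^{\rm HZ})$.
Remove the $^7$Be flux constraint from Borexino's $\chi^2$ and minimize over
the other nuisance parameters. In the Gaussian approximation the result is
quadratic in $x$ and $f$. Completing the square in $f$ gives, up to a
constant,
\begin{equation}
\chi^2(x,f)=\frac{(x-x_1)^2}{\sigma_1^2}
+\frac{[f-\hat f+\kappa_x(x-x_0)]^2}{\sigma_f^2}. \label{eq:chi}
\end{equation}
The first term holds all the information that is independent of the $^7$Be
flux, such as the spectral shape and the $pp$ and $pep$ rates.

Setting $x=x_0$ shows that $\hat f\pm\sigma_f$ is the flux measured with SM
couplings. We take it from Borexino's flux analysis of the same exposure
\cite{BXII}, which gives $4.99\times10^9$ cm$^{-2}$s$^{-1}$ with a total error
of 2.7\%. Thus $\hat f=0.0121$ and $\sigma_f=0.027$.

Now add a constraint $(f-\mu)^2/\tau^2$ and minimize over $f$:
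\begin{equation}
\chi^2(x)=\frac{(x-x_1)^2}{\sigma_1^2}
+\frac{[\kappa_x(x-x_0)-(\hat f-\mu)]^2}{D},\qquad D=\sigma_f^2+\tau^2 .
\label{eq:prof}
\end{equation}
Suppose that the constraints $(\mu,\tau)$ and $(\mu',\tau')$ give the results
$\hat x\pm\sigma$ and $\hat x'\pm\sigma'$. The unknown $x_1$ and $\sigma_1$
cancel in the difference of the two $\chi^2$ functions. Comparing the
quadratic and the linear terms in $x-x_0$, we obtain
\begin{eqnarray}
\frac1{\sigma'^2}&=&\frac1{\sigma^2}
+\kappa_x^2\left(\frac1{D'}-\frac1D\right), \label{eq:swap1}\\
\frac{\hat x'-x_0}{\sigma'^2}&=&\frac{\hat x-x_0}{\sigma^2}
+\kappa_x\left(\frac{\hat f-\mu'}{D'}-\frac{\hat f-\mu}{D}\right).
\label{eq:swap2}
\end{eqnarray}
The HZ constraint has $\mu=0$ and $1/D=231$, while Eq. (\ref{eq:flux}) has
$\mu'=-0.0025$ and $1/D'=440$. The parentheses in Eqs. (\ref{eq:swap1}) and
(\ref{eq:swap2}) are then 209 and 3.64. Borexino's constraints on the $pp$,
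$pep$ and CNO fluxes are left as they are.

\subsection{Response of the fitted rate to the couplings}

It remains to find $\kappa_x$. A fit to total rates, as in Ref. \cite{KM},
takes it to be the logarithmic derivative of the integrated cross section. In
a spectral fit, however, a change in $K(y)$ at low recoil energy can be
absorbed by the $^{85}$Kr background \cite{ALT}. We therefore expect the
fitted normalization to follow $K_{\rm edge}$ instead. This can be tested with
published numbers.

In a linearized fit, the shift of the normalization is a linear functional
$\ell$ of the change in the spectrum. Thus $\kappa_x=\ell(\partial_xK)$ and
$\ell(K)=1$, where we neglect the effect of the other solar components on the
$^7$Be normalization. Denote derivatives with respect to
$\varepsilon_{ee}^{eL,R}$ by $\partial_{L,R}$. In the basis
$\{1,\ (1-y)^2,\ -m_ey/E\}$, Eq. (\ref{eq:K}) gives
\begin{equation}
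\begin{array}{rclrcl}
K&=&(0.3172,\ 0.0534,\ 0.0603),\qquad&
\partial_sK&=&(0.5220,\ 0.4620,\ 0.4920),\\
\partial_LK&=&(0.7749,\ 0,\ 0.1224),&
\partial_RK&=&(0,\ 0.2449,\ 0.3874).
\end{array}
\label{eq:vectors}
\end{equation}
These vectors satisfy
$\partial_sK=4.329K-1.099\,\partial_LK+0.943\,\partial_RK$. Whatever the
functional $\ell$ is, it follows that
\begin{equation}
\kappa_s=4.329-1.099\,\kappa_L+0.943\,\kappa_R . \label{eq:kappa}
\end{equation}

The coefficients $\kappa_L$ and $\kappa_R$ can be read from Ref. \cite{BXnsi},
which quotes 90\% C.L. intervals for both solar models:
\begin{equation}
\begin{array}{lll}
\varepsilon_{ee}^{eL}:&[-0.035,\,0.032]\ ({\rm HZ}),\quad&
[-0.013,\,0.052]\ ({\rm LZ}),\\
\varepsilon_{ee}^{eR}:&[-0.15,\,0.11]\ ({\rm HZ}),&
[-0.20,\,0.03]\ ({\rm LZ}).
\end{array}
\label{eq:BXint}
\end{equation}
The two models have the same $\tau$, and $\mu$ differs by
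$\ln(4.93/4.50)=0.091$. By Eq. (\ref{eq:swap2}), the midpoint of each interval
moves by $0.091\,\kappa_x\sigma^2/D$. The observed shifts are $+0.021$ and
$-0.065$, and the HZ intervals give $\sigma=0.0204$ and $0.079$. The resulting
coefficients are in the last row of Table \ref{tab:kappa}.

\begin{table}[h]
\begin{tabular}{l|c|c|c}
\hline\hline
 & $\kappa_L$ & $\kappa_R$ & $\kappa_s$\\ \hline
Integrated cross section & 2.29 & $+0.05$ & 1.86\\
Edge of the spectrum & 2.46 & $-0.56$ & 1.10\\
From Eqs. (\ref{eq:BXint}) and (\ref{eq:kappa}) & 2.40 & $-0.49$ & 1.2\\
\hline\hline
\end{tabular}
\caption{Response of the fitted $^7$Be normalization. The first two rows
follow from Eq. (\ref{eq:vectors}) when the basis functions are replaced by
$(1,\,(1+w+w^2)/3,\,-w)$ and by $(1,\,w^2,\,-2w)$.}
\label{tab:kappa}
\end{table}

The edge values reproduce both shifts well, while the integrated cross section
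misses the shift of $\varepsilon_{ee}^{eR}$ entirely. We adopt the edge
values. They have the smallest $\kappa_s$ in the table and so give the
smallest gain in Eq. (\ref{eq:swap1}).

\section{The Standard Model: fit to $\sin^2\theta_W$ below an MeV}

\subsection{The solar value}

We set all NSIs to zero. With Eq. (\ref{eq:BX}) and $\kappa_s=1.10$, Eqs.
(\ref{eq:swap1}) and (\ref{eq:swap2}) read $1/\sigma'^2=1479+253=1732$ and
$(\hat s'-0.231)/\sigma'^2=-2.96+4.00$. Hence
\begin{equation}
s_\odot=0.2316\pm0.0240 . \label{eq:sun}
\end{equation}
The reduction of the error is modest, but a larger effect has been removed.
By Eq. (\ref{eq:swap2}), the LZ $^7$Be flux would move Eq. (\ref{eq:BX}) by
$+0.016$. Equation (\ref{eq:sun}) requires no choice between the two $^7$Be
predictions.

\subsection{The white-dwarf value}

Goldsbury \textit{et al.} \cite{Gold} fitted cooling models to Hubble Space
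Telescope photometry of 47 Tucanae, with the plasmon rate multiplied by a free
constant. They marginalized over the distance, the reddening, the white-dwarf
birth rates and the hydrogen-layer mass, and found
\begin{equation}
0.83\leq A_\nu\leq1.22\qquad(95\%). \label{eq:A}
\end{equation}
By Eqs. (\ref{eq:sum}) and (\ref{eq:Vs}) this is $0.773\leq V\leq1.136$, or
$0.1775\leq s\leq0.2812$. The other branch of the parabola has $s<0$. We use
the Gaussian with the same 95\% interval, $s=0.2294\pm0.0264$. Up to this
point we have only restated their constraint for three neutrino species.

The reference rate has its own uncertainty. Its fitting formula is accurate to
within 5\% \cite{Haft,Itoh}, which we treat as a uniform error with standard
deviation 2.9\%. We allow a further 2.5\% for radiative corrections, which are
about 2\% in $\nu_ee$ scattering \cite{BKS}. The sum in quadrature is 3.8\%,
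or $0.038/3.83=0.010$ in $s$. This gives
\begin{equation}
s_{\rm WD}=0.2294\pm0.0283\qquad(Q\leq0.035\ {\rm MeV}). \label{eq:wd}
\end{equation}
We neglect the coupling dependence of the subdominant emission processes.

\subsection{The combined value}

Equations (\ref{eq:sun}) and (\ref{eq:wd}) share no data, and their dominant
errors are unrelated. The SM angle is essentially constant between the two
scales. Averaging them with weights 1732 and 1252, we find
\begin{equation}
\boxed{\ \sin^2\theta_W=0.231\pm0.018\qquad(Q\lesssim1\ {\rm MeV}).\ }
\label{eq:main}
\end{equation}
The value agrees with the SM. Its inverse variance is 2984, compared with 1479
for Borexino and 829 for Ref. \cite{KM} with complete errors. It cannot yet
separate the $Z$-pole value 0.231 from the low-energy $\overline{MS}$ value
0.239.

\begin{table}[h]
\begin{tabular}{l|l}
\hline\hline
Determination & $\sin^2\theta_W$\\ \hline
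Khan and McKay \cite{KM}, error completed as in the Appendix &
$0.224\pm0.035$\\
Borexino, HZ model \cite{BXnsi} & $0.229\pm0.026$\\
\textbf{This work} & $\mathbf{0.231\pm0.018}$\\ \hline
\quad with $\kappa_s=1.86$ & $0.232\pm0.017$\\
\quad with the older nuclear inputs of Ref. \cite{SPH} & $0.231\pm0.019$\\
\quad with Eq. (\ref{eq:A}) taken as Gaussian in $A_\nu$ & $0.235\pm0.018$\\
\quad with an extra 10\% error on $A_\nu$ & $0.231\pm0.020$\\
\quad without the white dwarfs & $0.232\pm0.024$\\
\hline\hline
\end{tabular}
\caption{The weak-mixing angle at $Q\lesssim1$ MeV. The lower rows change one
of our assumptions at a time.}
\label{tab:s}
\end{table}

The least certain input is Eq. (\ref{eq:A}), whose quoted interval we take at
face value. It comes from one evolution code with a fixed white-dwarf mass,
and the fit omits a faint region where the models and the ultraviolet
photometry disagree \cite{Gold}. An earlier binned analysis of part of the
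data fixed the rate only to within a factor of two \cite{Hansen}. The tip of
the red-giant branch confirms the standard rate independently, though less
precisely \cite{CR}. Table \ref{tab:s} shows the effect of an unrecognized
modeling error as large as the quoted one. The uncertainty then rises to
0.020, still well below that of Eq. (\ref{eq:BX}).

\section{NSI at the source}

Solar rates contain the product of $P_{ee}$ and the $\nu_e$ cross section. A
source NSI that lowers the first can be offset by a detector NSI that raises
the second. Khan and McKay found long degenerate directions of this kind and
left their resolution open \cite{KM}.

Equation (\ref{eq:sum}) contains neither the source NSIs nor any oscillation
parameter. Fix $s=0.2319$ and let $\varepsilon_{ee}^{eL,R}$ be the only
detector NSIs. Then $V=(0.9638+\varepsilon_{ee}^{eV})^2+0.0026$. On the branch
that contains the SM, Eq. (\ref{eq:A}) becomes
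$-0.086\leq\varepsilon_{ee}^{eV}\leq0.101$. The Gaussian width is 0.048, and
the 3.8\% theory error adds 0.018 in quadrature, so that
\begin{equation}
\varepsilon_{ee}^{eL}+\varepsilon_{ee}^{eR}=0.0075\pm0.0512 .
\label{eq:eV}
\end{equation}
For $\varepsilon_{ee}^{eR}=0$ this gives
$\varepsilon_{ee}^{eL}\in[-0.077,\,0.092]$ at 90\% C.L., for \emph{arbitrary}
source NSIs.

For comparison, Ref. \cite{KM} projects $[-0.075,\,0.15]$ when its source
parameter $\varepsilon_+$ is free, and $[-0.06,\,0.043]$ when $\varepsilon_-$
is free. Those ranges assume future 1\% solar rates and one free source
parameter. Ours uses existing data and frees them all. We do not improve the
one-parameter bounds on the source NSIs themselves.

\section{NSI at the detector}

\subsection{The $\nu_e$ couplings}

We now set the source NSIs to zero. For the one-parameter bounds we apply Eqs.
(\ref{eq:swap1}) and (\ref{eq:swap2}) to the HZ intervals of Eq.
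(\ref{eq:BXint}), and then add Eq. (\ref{eq:eV}), which has weight 382. As in
Ref. \cite{KM}, we neglect the small NSI correction to the matter effect. The
total weights and the results are
\begin{eqnarray}
2411+1265+382=4058:&&\quad\varepsilon_{ee}^{eL}=0.0020\pm0.0157,\\
160+66+382=608:&&\quad\varepsilon_{ee}^{eR}=-0.0039\pm0.0406 .
\end{eqnarray}

With both parameters free, we discard the first term of Eq. (\ref{eq:prof})
and keep only the $^7$Be normalization. By Eq. (\ref{eq:edge}) it measures
\begin{equation}
\varepsilon_{ee}^{eL}-w\,\varepsilon_{ee}^{eR}
=\frac{\hat f-\mu'\pm\sqrt{D'}}{\kappa_L}=0.0059\pm0.0194 .
\label{eq:eedge}
\end{equation}
The right-handed coupling enters Eqs. (\ref{eq:eV}) and (\ref{eq:eedge}) with
opposite signs, so the two constraints are complementary. Solving them gives
\begin{equation}
\varepsilon_{ee}^{eL}=0.0062\pm0.0184,\qquad
\varepsilon_{ee}^{eR}=0.0013\pm0.0445 .
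\end{equation}
Both observables are squares, so there are also three distant solutions with
reversed signs. We quote only the one that contains the SM.

\begin{table}[h]
\begin{tabular}{l|l|l}
\hline\hline
 & $\varepsilon_{ee}^{eL}$ & $\varepsilon_{ee}^{eR}$\\ \hline
1 parameter, Ref. \cite{KM} (statistical only) &
$[-0.017,\,0.027]$ & $[-0.33,\,0.25]$\\
1 parameter, Ref. \cite{BXnsi} (HZ) & $[-0.035,\,0.032]$ & $[-0.15,\,0.11]$\\
1 parameter, this work & $[-0.024,\,0.028]$ & $[-0.071,\,0.063]$\\ \hline
2 parameters, Ref. \cite{KM} (statistical only) &
$[-0.55,\,0.02]$ & $[-0.80,\,0.90]$\\
2 parameters, this work & $[-0.033,\,0.046]$ & $[-0.094,\,0.097]$\\
\hline\hline
\end{tabular}
\caption{Bounds at 90\% C.L. Our two-parameter ranges are projections of the
region $\Delta\chi^2\leq4.61$.}
\label{tab:nsi}
\end{table}

The bounds are listed in Table \ref{tab:nsi}. The two-parameter ranges are
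seven and nine times narrower than those of Ref. \cite{KM}. The one-parameter
range of $\varepsilon_{ee}^{eR}$ is half as wide as that of Borexino Phase II
and close to the TEXONO range $[-0.07,\,0.08]$ \cite{TEXONO}. Borexino has
recently tightened its NSI bounds with Phase-III data \cite{BX26}. We have not
included that update and claim no improvement over it. Equation (\ref{eq:eV})
is independent of it and can be added to it directly.

\subsection{All couplings free}

Because $V$ is a sum of squares, a large term in it cannot be canceled by
another. The upper 95\% limit of Eq. (\ref{eq:eV}), which includes the theory
error, corresponds to $V\leq1.15$. Each term of Eq. (\ref{eq:sum}) obeys the
same limit. Therefore, simultaneously at the 95\% level,
\begin{equation}
-2.04\leq\varepsilon_{ee}^{eV}\leq0.11,\qquad
-1.04\leq\varepsilon_{\mu\mu}^{eV},\ \varepsilon_{\tau\tau}^{eV}\leq1.11,
\qquad
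|\varepsilon_{\alpha\neq\beta}^{eV}|\leq0.76 . \label{eq:all}
\end{equation}
These bounds hold for all complex phases and all source NSIs. They also hold
in the presence of axial and quark NSIs, as long as plasmon decay dominates
the neutrino cooling. If the diagonal vector NSIs vanish, the flavor-changing
ones satisfy
$\sum_{\alpha<\beta}|\varepsilon^{eV}_{\alpha\beta}|^2\leq(1.15-V_0)/2=0.11$.

The multiparameter Borexino fits \cite{Coloma22,BX26} take the NSIs to be
real. Global oscillation fits \cite{Coloma23} give tighter bounds on
$\varepsilon^{eV}$ than Eq. (\ref{eq:all}), largely through matter effects.
Those effects cancel in neutral matter if protons carry the opposite NSI,
whereas Eq. (\ref{eq:all}) is unaffected.

\section{Future prospects}

Even an exact measurement of the total $^7$Be rate would leave an error of
$0.039/1.86=0.021$ in $s$, owing to Eq. (\ref{eq:flux}). Further solar
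progress must therefore come from the $pp$ and $pep$ rates, from the spectral
shape, or from better nuclear inputs, above all $S_{34}$.

For white dwarfs, each 1\% in $A_\nu$ corresponds to 0.0026 in $s$. Reference
\cite{Gold} used a distance modulus uncertain by 0.13 mag, and Gaia distances
to nearby clusters are several times more precise \cite{CR}. A new fit to
several clusters with more than one evolution code would test our weakest
input. A total error of 5\% on $A_\nu$ would give $\pm0.013$ from white dwarfs
alone.

\section{Summary and conclusions}

We predicted the $^7$Be flux to 3.9\% from the measured $^8$B flux and
transferred this prediction to Borexino's spectral fit. In doing so we found
that the fitted $^7$Be rate follows the edge of the recoil spectrum rather
than the total cross section. Adding the published white-dwarf cooling rate,
we obtained $\sin^2\theta_W=0.231\pm0.018$ at $Q\lesssim1$ MeV. The error is
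about half the complete error of the estimate of Khan and McKay, and 30\%
smaller than Borexino's. About 40\% of the weight comes from $Q\leq35$ keV.
The result rests on Gaussian approximations to published likelihoods and on
one analysis of white-dwarf cooling, and Table \ref{tab:s} shows its
sensitivity to the main assumptions.

With NSIs present, the cooling rate measures $\Tr(G_V^2)$. This gives a bound
on $\varepsilon_{ee}^{eL}$ that is independent of the source NSIs, a compact
two-parameter region for the $\nu_e$ couplings, and bounds on all the vector
NSIs with every phase free.

\section{Appendix}

\subsection{Error budget of the $^7$Be flux}

The SFII-GS98 fluxes are $\Phi_{\rm Be}=5.00\times10^9$ and
$\Phi_{\rm B}=5.58\times10^6$ cm$^{-2}$s$^{-1}$ \cite{SHP}. Table
\ref{tab:flux} evaluates Eq. (\ref{eq:thermo}) term by term. The total shift
gives $5.00\,e^{-0.0166}=4.918$, as in Eq. (\ref{eq:flux}).

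\begin{table}[h]
\begin{tabular}{l|c|c|c|c|c}
\hline\hline
Input & Reference & Adopted & Error (\%) & Shift of $\ln\Phi_{\rm Be}$ (\%) &
Error of $\Phi_{\rm Be}$ (\%)\\ \hline
$\Phi_{\rm B}$ ($10^6$ cm$^{-2}$s$^{-1}$) & 5.58 & 5.25 & 3.93 & $-2.83$ &
1.83\\
$S_{11}$ ($10^{-25}$ MeV b) & 4.01 & 4.09 & 1.5 & $+0.41$ & 0.31\\
$S_{33}$ (MeV b) & 5.21 & 5.21 & 6.5 & 0 & 1.56\\
$S_{34}$ (keV b) & 0.560 & 0.561 & 5.1 & $+0.09$ & 2.44\\
$S_{17}$ (eV b) & 20.8 & 20.5 & 3.4 & $+0.68$ & 1.58\\
$S_{e7}$ (relative) & 1 & 1 & 2.0 & 0 & 0.93\\
Non-nuclear & 1 & 1 & 0.5 & 0 & 0.50\\ \hline
Total & & & & $-1.66$ & 3.93\\
\hline\hline
\end{tabular}
\caption{Inputs to Eq. (\ref{eq:thermo}), from Refs. \cite{SPH,SNO,SF3}.}
\label{tab:flux}
\end{table}

The older inputs of Ref. \cite{SPH} are the reference values, with errors of
1.0\%, 5.2\%, 5.4\% and 7.7\% on $S_{11}$, $S_{33}$, $S_{34}$ and $S_{17}$.
They give $4.86(1\pm0.051)\times10^9$ cm$^{-2}$s$^{-1}$, which is used in the
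corresponding row of Table \ref{tab:s}.

\subsection{The complete error of the 2017 estimate}

Reference \cite{KM} finds errors in $s$ of 0.047, 0.018 and 0.101 from the
$pp$, $^7$Be and $pep$ rates. They correspond to statistical errors of 13, 1.5
and 0.6 counts per day per 100 tons. The systematic errors of those rates are
10, 1.5 and 0.3 in the same units \cite{BXearly}. The solar model used there
has a 7\% error on the $^7$Be flux \cite{SHP}, which is 3.2 in these units.
Adding these in quadrature and rescaling gives errors in $s$ of 0.059, 0.046
and 0.113. The weights sum to $284+467+78=829$, so the combined error is
0.035. Using the edge response of Table \ref{tab:kappa} would make it larger
still.

\end{document}
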